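\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\ul}{\underline}
\newcommand{\pf}{\noindent\textbf{Proof.}~~}
\newcommand{\eop}{\quad$\square$\medskip}

\title{\bf\Large The general initial value problem for the Hunter-Saxton hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the initial value problem for every flow of the Hunter-Saxton (HS) hierarchy with arbitrary smooth real initial data. The main tool is a Lax equation that holds along each characteristic separately. With the standard choice of integration constants the solution is rational in time along characteristics and is given by finite determinants. This yields exact lifespans, and global solutions in one time direction for convex data. For algebro-geometric data we obtain a theta function representation with linear phases and no hypothesis on the auxiliary divisor. We also find a necessary and sufficient condition for a real solution on a nonsingular curve to be global under the entire hierarchy.
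\end{abstract}

\section{Introduction}
The Hunter-Saxton (HS) equation
\begin{equation}\label{HS}
u_{xxt}=-2uu_{xxx}-4u_xu_{xx}
\end{equation}
models orientation waves in nematic liquid crystals \cite{HS} and is a short-wave limit of the Camassa-Holm (CH) equation \cite{HZ}. It is the member $r=0$ of a hierarchy of nonlocal equations $\mathrm{HS}_r(u)=0$, $r\in\mathbb N_0$ \cite{HZ}, \cite{BC}.

Equation (\ref{HS}) was integrated by characteristics in \cite{HS}, and Pavlov \cite{Pa} and Morozov \cite{Mo} gave other derivations of its general solution. Beals, Sattinger and Szmigielski \cite{BSS} found its inverse scattering solutions. Colville, Gomez and Szmigielski \cite{CGS} solved related deformations of a string with finitely many point masses. For the whole hierarchy, Hou, Fan and Zhao \cite{HFZ} applied the method of Gesztesy and Holden \cite{GH} to initial data that solve a stationary HS equation. Their solutions are local. Their theta function formulas require a nonspecial divisor, and the phases contain integrals of the unknown divisor. Later papers treat global quasi-periodic solutions of a related hierarchy \cite{HFZ2} and a two-component version \cite{HF}. Parametric theta function solutions of a Dym-type equation and of the CH equation are due to Alber, Camassa, Fedorov, Holm and Marsden \cite{ACFHM}, Alber and Fedorov \cite{AF}, and Kalla and Klein \cite{KK}. Real solutions with one divisor point in each gap are studied in \cite{ACFHM} and \cite{GH2}. Recently, Quaschner and Steneker \cite{QS} approximated jets of general data by finite-gap solutions for related systems. We know of no solution formula for the flows $r\geq1$ with general data.

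The purpose of this paper is to remove the restriction on the initial data in \cite{HFZ}, and to sharpen the results when the data are algebro-geometric. For example, we show that for the hierarchy as defined in \cite[Section 2]{HFZ} the solution of the $r$th flow satisfies
\[
u_{xx}(X(\xi,t),t)=u_{xx}(\xi,0)\Big(\frac{\tau_r(\xi,t)}{\sigma_r(\xi,t)}\Big)^4 .
\]
Here $X$ is rational in $t$, and $\tau_r,\sigma_r$ are determinants of orders $r$ and $r+1$ built from iterated integrals of the data. No sign condition on $u_{xx}$ is needed.

Several of our tools are classical. The generating equation (\ref{ivp}) is of the type studied by Mart\'inez Alonso and Shabat \cite{MS}. The solution of Lax equations by factorization is the Adler-Kostant-Symes method \cite{RS}. Factorizations were applied to hyperbolic equations by Krichever \cite{Kr} and to the CH equation by Schiff \cite{Sc} and Li \cite{Li}. Our Fredholm determinant is of Segal-Wilson type \cite{SW}, and $X$ is recovered by a formula of Sym type \cite{Sy}. The computation in Section 4 is a confluent binary Darboux transformation \cite{MaS}, close to Winkler's transformations of canonical systems \cite{Wi}.

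The paper is organized as follows.

In Section 2, we formulate the initial value problem and reduce it to a Lax equation along characteristics.

In Section 3, we solve it for arbitrary smooth real data, prove uniqueness, and find the lifespan of each characteristic (Theorem \ref{main}).

In Section 4, we derive the closed form (Theorem \ref{closed}). For $r\ge2$, every nonzero solution with compactly supported $u_{xx}$ has a finite lifespan in both time directions (Theorem \ref{life}). Convex data have a unique global smooth solution in one direction (Theorem \ref{convex}).

In Sections 5 and 6, we return to algebro-geometric data. We prove the theta function representation (Theorem \ref{theta}) and the criterion for global existence (Theorem \ref{global}).

\section{The HS hierarchy}
In this section we write the hierarchy in a form that keeps track of all integration constants. Put $\lambda=z^{-1}$, $v=u_x$ and $m=u_{xx}$. For a Laurent series $G=\sum_jG_j\lambda^j$, let $G_{\le0}$ and $G_{>0}$ be the sums over $j\le0$ and $j>0$. For a column $b=(b_1,b_2)^T$, put $b^\sharp=(-b_2,b_1)$. Then $b^\sharp b=0$, and $(Kb)^\sharp=b^\sharp K^{-1}$ if $\det K=1$.

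\begin{hyp}
All functions are smooth in $x$ and $t$. Power series in $\lambda$ converge in a fixed disc $\DD$ about $0$, possibly $\DD=\C$, and are jointly smooth there. Except in Section $5$, $u$ and the coefficients of $f$ and $q$ below are real.
\end{hyp}

A \emph{Lenard series} for $u$ is a series $f=\sum_{l\ge0}f_l\lambda^l$ such that
\begin{equation}\label{lenard}
f_{xxx}+\lambda(4mf_x+2m_xf)=0,\qquad f_0=1,\quad f_1=c-2u,
\end{equation}
with a constant $c$. This is the recursion of \cite{HFZ} in differentiated form. Introduce
\[
p=\begin{pmatrix}1\\ v\end{pmatrix},\qquad
A=pp^\sharp=\begin{pmatrix}-v&1\\-v^2&v\end{pmatrix},\qquad
L=\begin{pmatrix}-g&f\\h&g\end{pmatrix}.
\]

\begin{lem}\label{matrix}
A series $f$ is a Lenard series for $u$ if and only if it is the $(1,2)$ entry of a traceless matrix $L$, holomorphic in $\DD$, such that
\begin{equation}\label{Lx}
L_x=\lambda[A,L],\qquad L_0=\begin{pmatrix}0&1\\a^2&0\end{pmatrix}
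\end{equation}
for a constant $a^2$ of any sign. The matrix $L$ is determined by $f$.
\end{lem}
\pf The differential equation in (\ref{Lx}) reads
\begin{equation}\label{comp}
f_x=2\lambda(g-vf),\qquad g_x=-\lambda(h+v^2f),\qquad h_x=2\lambda v(h+vg).
\end{equation}
The first two equations give $g=vf+\frac12zf_x$ and $h=-zg_x-v^2f$. The third then becomes the differential equation in (\ref{lenard}). If $f_0=1$, then $g$ is holomorphic, and $g_0=0$ is equivalent to $f_{1,x}=-2v$. In that case $h$ is holomorphic and $h_{0,x}=0$. \eop

Thus every smooth $u$ has Lenard series, and the integration constants are the coefficients of $L$ at one point. The function
\begin{equation}\label{Delta}
\Delta(\lambda)=-\det L=z^2\big(\tfrac14f_x^2-\tfrac12ff_{xx}\big)-zmf^2
\end{equation}
does not depend on $x$.

Next, fix a polynomial $q(z)=\sum_{k=0}^{r+1}q_kz^k$ and put
\[
F=(qf)_{\le0},\qquad w=(qf)_0 .
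\]
Let $u^{(0)}$ and a Lenard series $f^{(0)}$ for it be given. The \emph{initial value problem} is to find $u(x,t)$ and a Lenard series $f$ for $u(\cdot,t)$, with $c$ fixed, such that
\begin{equation}\label{ivp}
f_t=Ff_x-F_xf,\qquad f|_{t=0}=f^{(0)}.
\end{equation}
Since $F=qf-(qf)_{>0}$, the coefficient of $\lambda$ in (\ref{ivp}) is
\begin{equation}\label{ut}
u_t=-\tfrac12\partial_x(qf)_1 .
\end{equation}
Differentiating twice and using (\ref{lenard}), we obtain
\begin{equation}\label{HSr}
m_t=m_xw+2mw_x .
\end{equation}
If $q_{r+1}=1$, then $w$ is the coefficient of $\lambda^{r+1}$ in the Lenard series $\lambda^{r+1}qf$, so (\ref{HSr}) is $\mathrm{HS}_r(u)=0$. The rest of (\ref{ivp}) prescribes the time dependence of the integration constants, which (\ref{HSr}) leaves open.

The algebro-geometric problem is the case where $f$ is a polynomial of degree $n+1$ in $\lambda$. Then $z^{n+1}f$ and $F$ are the polynomials $F_{n+1}$ and $\widetilde F_{r+1}$ of \cite{HFZ}, and (\ref{ivp}) is equation (5.38) there. The hierarchy defined by integration from $-\infty$ is another special case, by Lemma \ref{left} below.

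Put
\[
M=\lambda qL,\qquad W=M_{\le0},\qquad D=\partial_t-w\partial_x .
\]
The integral curves of $D$ are called \emph{characteristics}.

\begin{lem}\label{lax}
Let $f$ be a time-dependent Lenard series and $N=DL-[W,L]$. Then $N_{12}=f_t-Ff_x+F_xf$. If $(\ref{ut})$ holds, then also
\begin{equation}\label{Dp}
Dp=(M_0+\tfrac12w_x)p,\qquad N_x=\lambda[A,N].
\end{equation}
Consequently, the evolution equation in $(\ref{ivp})$ is equivalent to
\begin{equation}\label{DL}
DL=[(\lambda qL)_{\le0},L].
\end{equation}
\end{lem}
\pf We have $W_{12}=\lambda(F-w)$ and $W_{22}=vW_{12}+\frac12F_x$. Hence
\[
[W,L]_{12}=2(W_{12}g-W_{22}f)=(F-w)f_x-F_xf,
\]
which gives $N_{12}$.

Let $\tilde f_j,\tilde g_j,\tilde h_j$ be the entries of $M_j$, placed as in $L$, so that $w=\tilde f_1$. Since $M$ satisfies (\ref{comp}), we have $w_x=2(\tilde g_0-v\tilde f_0)$, and (\ref{ut}) reads $u_t=vw-\tilde g_1$. Differentiation in $x$ gives
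\[
Dv=\tilde h_0+2v\tilde g_0-v^2\tilde f_0 .
\]
The formulas for $w_x$ and $Dv$ are the two components of the first equation in (\ref{Dp}). It follows that $DA=[M_0,A]+w_xA$. Moreover, $W_x=\lambda[A,W-M_0]$ and $\partial_xD=D\partial_x-w_x\partial_x$. Therefore
\[
zN_x=[DA-w_xA,L]+[A,DL]-[[A,W-M_0],L]-[W,[A,L]]=[A,N]
\]
by the Jacobi identity.

Clearly (\ref{DL}) implies the evolution equation. Conversely, that equation gives (\ref{ut}) and $N_{12}=0$. By (\ref{comp}), a traceless solution of $N_x=\lambda[A,N]$ with $N_{12}=0$ vanishes. \eop

Equation (\ref{DL}) is a closed ordinary differential equation along each characteristic. All our results rest on this fact.

\begin{rem}\label{bounded}\rm
We do not assume that $u$ is bounded, as is done in \cite{HFZ}, because \emph{a bounded real stationary solution on $\R$ is constant}. Indeed, let $f$ be a polynomial in $\lambda$, let $J$ be a component of $\{m\ne0\}$, and let $d$ be the degree of $f$ on $J$. By (\ref{lenard}), $mf_d^2$ is constant on $J$, and this constant is nonzero. Hence $J$ has no finite endpoint, and $u$ is strictly convex or strictly concave on $\R$.
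\end{rem}

\section{The general initial value problem}
In this section we integrate (\ref{DL}) and assemble the characteristics into a solution.

Let $G$ be holomorphic in $\DD\setminus\{0\}$ with values in $SL(2,\C)$. A \emph{factorization} of $G$ is a pair of $SL(2,\C)$-valued functions $K,Z$ such that $K$ is entire in $z$, $Z$ is holomorphic in $\DD$, and
\begin{equation}\label{fact}
KG=Z,\qquad Z=I+\lambda S+O(\lambda^2).
\end{equation}
By Liouville's theorem it is unique, and hence real if $G$ is real. Note that $\mathrm{tr}\,S=0$ and $K_0=K|_{z=0}$. If $L=ZL^{(0)}Z^{-1}$ with $L^{(0)}_0$ as in (\ref{Lx}), then $L_1=L^{(0)}_1+[S,L_0^{(0)}]$, so
\begin{equation}\label{f1}
f_1=f_1^{(0)}-2S_{22}.
\end{equation}

\begin{lem}\label{aks}
Let a polynomial $Q(z)$ of bounded degree and a traceless matrix $L$, holomorphic in $\DD$, depend smoothly on a real parameter, with initial values $0$ and $L^{(0)}$. Suppose that $\dot L=[(\lambda\dot QL)_{\le0},L]$. Then $\exp(-\lambda QL^{(0)})$ has a factorization, $L=KL^{(0)}K^{-1}=ZL^{(0)}Z^{-1}$, and
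\begin{equation}\label{KZ}
\dot K=(\lambda\dot QL)_{\le0}K,\qquad
\dot Z=-(\lambda\dot QL)_{>0}Z,\qquad
\dot S=-(\lambda\dot QL)_1 .
\end{equation}
\end{lem}
\pf Define $K$ and $Z$ by the linear equations in (\ref{KZ}), with initial value $I$. They have the required analytic properties, and $L=KL^{(0)}K^{-1}$. The derivative of $K^{-1}Z$ is $-\lambda\dot QL^{(0)}K^{-1}Z$. Hence $K^{-1}Z=\exp(-\lambda QL^{(0)})$, which commutes with $L^{(0)}$. \eop

Now let $u^{(0)}$ be any smooth real function on an open interval $\mathcal I$, and let $f^{(0)}$ be any Lenard series for it. For $\xi\in\mathcal I$ put
\[
M^{(0)}=\lambda qL^{(0)}(\xi,\lambda),\qquad G=\exp(-tM^{(0)}).
\]
Fix a circle in $\DD$ centred at $0$. Let $\Pi$ be the projection onto nonnegative powers of $\lambda$ in the $\C^2$-valued $L^2$ space of the circle. Let $T(G)=\Pi G$ be the Toeplitz operator on the range of $\Pi$.

\begin{lem}\label{toeplitz}
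The Fredholm determinant
\[
\tau(\xi,t)=\det\big(T(G)\,e^{tT(M^{(0)})}\big)
\]
is entire in $t$, and $\tau(\xi,0)=1$. The matrix $G$ has a factorization if and only if $\tau\ne0$. The factors are then smooth in $(\xi,t)$, and
\begin{equation}\label{Y}
K_0=Y(0),\qquad Z=Y(0)Y(\lambda)^{-1},\qquad\mbox{where } Y=T(G)^{-1}I.
\end{equation}
\end{lem}
\pf The $t$-derivative of $T(G)e^{tT(M^{(0)})}$ is $-\Pi G(1-\Pi)M^{(0)}\Pi e^{tT(M^{(0)})}$, and $(1-\Pi)M^{(0)}\Pi$ has rank at most $2r$. So the operator is the identity plus an entire trace class function of $t$, and $\tau\ne0$ exactly when $T(G)$ is invertible.

By the theorem of Gohberg and Krein \cite{GK}, $T(G)$ is invertible exactly when $G=G_-G_+$, where $G_+^{\pm1}$ are holomorphic inside the circle, $G_-^{\pm1}$ are holomorphic outside it including $\infty$, and all are continuous up to the circle. The identity $G=G_-G_+$ continues $G_+$ to $\DD$ and $G_-$ to $\lambda\neq0$. If we normalize $G_+(0)=I$, Liouville's theorem gives $\det G_\pm=1$. This is (\ref{fact}). Finally, $T(G)Z^{-1}=\Pi K^{-1}=K_0^{-1}$, which gives (\ref{Y}) and the smoothness. \eop

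Where $\tau\ne0$, define
\begin{equation}\label{XU}
X=\xi+S_{12},\qquad U=u^{(0)}(\xi)+S_{22},\qquad
\nu=(\nu_1,\nu_2)^T=K_0\,p^{(0)}(\xi).
\end{equation}
Let $J_\xi$ be the largest interval about $t=0$ on which $\tau\ne0$ and $\nu_1\ne0$. The set $\Omega=\{(\xi,t):t\in J_\xi\}$ is an open neighbourhood of $\mathcal I\times\{0\}$.

\begin{thm}\label{main}
$(\mathrm i)$ We have $X_\xi=\nu_1^2$. Let $\Omega'\subseteq\Omega$ be an open set whose sections $t=\mathrm{const}$ are intervals. Then $(\xi,t)\mapsto(X,t)$ is a diffeomorphism of $\Omega'$ onto its image. On this image
\begin{equation}\label{sol}
u(X,t)=U(\xi,t),\qquad L(X,t)=ZL^{(0)}(\xi)Z^{-1}
\end{equation}
define a solution of $(\ref{ivp})$, and
\begin{equation}\label{der}
u_x(X,t)=\nu_2/\nu_1,\qquad u_{xx}(X,t)=m^{(0)}(\xi)\,\nu_1^{-4}.
\end{equation}

$(\mathrm{ii})$ Conversely, take any solution of $(\ref{ivp})$ whose characteristic from $(\xi,0)$ exists up to time $t$. Then $t\in J_\xi$, the characteristic is $X(\xi,\cdot)$, and $(\ref{sol})$, $(\ref{der})$ hold along it.
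\end{thm}
\pf We begin with (ii). By (\ref{DL}), Lemma \ref{aks} applies along the characteristic with $Q=tq$. So the factorization exists and $L$ is given by (\ref{sol}). Since $\dot S_{12}=-w$, the characteristic is $X(\xi,\cdot)$, and (\ref{f1}) gives $u=U$. Comparing $\dot\nu=M_0\nu$ with (\ref{Dp}), we find
\begin{equation}\label{nu}
\nu=\exp\Big(-\frac12\int_0^tw_x\,dt'\Big)\,p,
\end{equation}
with the integral taken along the characteristic. Thus $\nu_1>0$ and $t\in J_\xi$. Formulas (\ref{der}) follow from (\ref{nu}) and $Dm=2w_xm$.

For (i), let $A$ denote the matrix of $u^{(0)}$ at $\xi$. Since $G_\xi=\lambda[A,G]$, differentiation of (\ref{fact}) gives
\[
Z_\xi Z^{-1}+\lambda ZAZ^{-1}=K_\xi K^{-1}+\lambda KAK^{-1}.
\]
The left side is holomorphic in $\DD$ and vanishes at $0$. The right side is holomorphic for $\lambda\ne0$ and equals $\lambda\nu\nu^\sharp+O(1)$ at $\infty$. Hence both sides equal $\lambda\nu\nu^\sharp$. With $\widetilde L=ZL^{(0)}Z^{-1}$, this yields
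\[
S_\xi+A=\nu\nu^\sharp,\qquad \widetilde L_\xi=\lambda[\nu\nu^\sharp,\widetilde L].
\]
In particular $X_\xi=\nu_1^2$ and $U_\xi=\nu_1\nu_2$. So the map is a diffeomorphism, $u_x=\nu_2/\nu_1$, and $\nu\nu^\sharp/X_\xi$ is the matrix $A$ of $u$. Therefore $L$ satisfies (\ref{Lx}), and $f_1=c-2u$ by (\ref{f1}).

Differentiation of (\ref{fact}) in $t$ gives $K_tK^{-1}-Z_tZ^{-1}=\lambda q\widetilde L$. Separating the powers of $\lambda$, we obtain (\ref{KZ}) with $Q=tq$. Hence $X_t=-w$ and $\widetilde L_t=[(\lambda q\widetilde L)_{\le0},\widetilde L]$, which is (\ref{DL}). The formula for $u_{xx}$ follows from (ii), applied to a thin rectangle about the segment from $(\xi,0)$ to $(\xi,t)$. \eop

\begin{rem}\rm
One can always choose $\Omega'\supset\mathcal I\times\{0\}$, by taking a union of rectangles over an increasing sequence of intervals. If $f^{(0)}$ is a polynomial, then $L=KL^{(0)}K^{-1}$ is a polynomial of the same degree. So for real data Theorem \ref{main} solves the problem of \cite[Theorem 6.7]{HFZ}. It allows singular curves, and the zeros of $F_{n+1}$ may collide or vanish.
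\end{rem}

\section{Closed-form solutions of the HS hierarchy}
In this section we choose the integration constants so that $L$ is nilpotent. The factorization then reduces to finite linear algebra for every $u^{(0)}$.

Given $u$ and a base point $x_0$, let $b=(\varphi,\eta)^T$ solve $b_x=\lambda Ab$ with $b(x_0)=(1,0)^T$. It is entire in $\lambda$, and its Taylor coefficients are the iterated integrals
\begin{equation}\label{phi}
\varphi_0=1,\quad\eta_0=0,\quad
\varphi_{j+1}=\int_{x_0}^x(\eta_j-v\varphi_j)\,dx',\quad
\eta_{j+1}=\int_{x_0}^xv\varphi_{j+1}'\,dx' .
\end{equation}
In particular $\varphi_1=u(x_0)-u$ and $\varphi_{j+1}''=-m\varphi_j$. The matrix $L=bb^\sharp$ satisfies (\ref{Lx}), so $f=\varphi^2$ is a Lenard series.

Form these functions for $u^{(0)}$ at the point $\xi$, and put $q_k=0$ for $k>r+1$. With indices $0\le j,k\le r+1$, define
\[
\Phi=(\varphi_j),\qquad H_0=(q_{j+k}),\qquad H_1=(q_{j+k+1}),
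\]
\[
C_{jk}=\int_{x_0}^\xi\varphi_j'\varphi_{k+1}'\,dx,\qquad
B_{jk}=C_{jk}-\varphi_j\varphi_{k+1}',
\]
\begin{equation}\label{dets}
\tau_r=\det(I+tCH_1),\qquad\sigma_r=\det(I+tBH_1).
\end{equation}
The last row and column of $H_1$ vanish, so $\sigma_r$ is in fact a determinant of order $r+1$. The first row of $C$ vanishes too, so
\begin{equation}\label{gram}
\tau_r=\det(I+t\Gamma H),\qquad
\Gamma_{jk}=\int_{x_0}^\xi\varphi_j'\varphi_k'\,dx,\quad H_{jk}=q_{j+k},\quad 1\le j,k\le r.
\end{equation}

\begin{thm}\label{closed}
Let $u^{(0)}$ be any smooth real function and $f^{(0)}=\varphi^2$. Then $G$ has a factorization if and only if $\tau_r\ne0$. In that case, with $\widetilde\Phi=(\tilde\varphi_j)=(I+tCH_1)^{-1}\Phi$, the functions in Theorem $\ref{main}$ are
\begin{equation}\label{explicit}
X=\xi-t\,\Phi^TH_0\widetilde\Phi,\qquad
U=u^{(0)}(x_0)-\tilde\varphi_1,\qquad
\nu_1=\frac{\sigma_r}{\tau_r}.
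\end{equation}
Thus $J_\xi$ is the largest interval about $0$ that contains no root of the polynomial $\sigma_r\tau_r(\xi,\cdot)$, whose degree is at most $2r+1$.
\end{thm}
\pf Put $\kappa=t\lambda q$. Since $b^\sharp b=0$, we have $G=I-\kappa bb^\sharp$. From $p^\sharp b=z\varphi_x$ we get
\[
\partial_x\big(b(\mu)^\sharp b(\lambda)\big)
=-(\lambda-\mu)\frac{\varphi_x(\lambda)\varphi_x(\mu)}{\lambda\mu}.
\]
Defining $C_{jk}$ for all $j,k\geq0$ by the same integral, we obtain
\[
\frac{\lambda\,b(\mu)^\sharp b(\lambda)}{\lambda-\mu}=-\sum_{j,k\ge0}C_{jk}\lambda^j\mu^k .
\]
For a scalar entire function $\psi(\lambda)$, let $\mathcal R\psi$ be the row $(\kappa\psi b^\sharp)_{\le0}$. Then
\[
(\mathcal R\psi)\,b=\mathop{\rm Res}_{\mu=0}\frac{\kappa(\mu)\psi(\mu)}{\mu}\,
\frac{\lambda\,b(\mu)^\sharp b(\lambda)}{\lambda-\mu}
=-t\sum_{j,k,l\ge0}\lambda^jC_{jk}\,q_{k+l+1}\psi_l .
\]
Hence, for a given entire $\psi^*$, the equation
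\begin{equation}\label{GL}
\psi=\psi^*+(\mathcal R\psi)\,b
\end{equation}
is equivalent to the system $(I+tCH_1)(\psi_j)_{j=0}^{r+1}=(\psi_j^*)_{j=0}^{r+1}$. The remaining coefficients of $\psi$ are then determined by (\ref{GL}).

Suppose that $\tau_r\ne0$. Solve (\ref{GL}) for $\psi^*=\varphi$ and for $\psi^*=\eta$, and collect the solutions in $\tilde b=(\tilde\varphi,\tilde\eta)^T$. Then $K=I+(\kappa\tilde bb^\sharp)_{\le0}$ satisfies $Kb=\tilde b$. Therefore
\[
Z=KG=K-\kappa\tilde bb^\sharp=I-(\kappa\tilde bb^\sharp)_{>0}.
\]
By Liouville's theorem $\det K=\det Z=1$, so this is the factorization. Now $S_{12}=-t(q\tilde\varphi\varphi)_0$ gives $X$. Next, $KL^{(0)}K^{-1}=\tilde b\tilde b^\sharp$ gives $f=\tilde\varphi^2$, and hence $U$. Finally, $b^\sharp p=-\sum_k\varphi_{k+1}'\lambda^k$ gives
\[
\nu_1=1-t\sum_k\varphi_{k+1}'(H_1\widetilde\Phi)_k .
\]
This equals $\sigma_r/\tau_r$ by the determinant formula for a rank one perturbation.

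Suppose that $\tau_r=0$. Then (\ref{GL}) with $\psi^*=0$ has a solution $\psi\ne0$. The row $\mathcal R\psi$ is nonzero, and $(\mathcal R\psi)G=-(\kappa\psi b^\sharp)_{>0}$. If a factorization existed, then $(\mathcal R\psi)K^{-1}=(\mathcal R\psi)GZ^{-1}$ would be holomorphic on the Riemann sphere and zero at $\lambda=0$. It would vanish identically, a contradiction. \eop

Let $\mathcal V$ be the class of smooth functions $u$ on a strip $\R\times J$ that vanish on a left half-line, locally uniformly in $t$. No condition is imposed as $x\to+\infty$. We take $x_0$ in that half-line. In this class the operator $\mathcal G=\int_{-\infty}^x\int_{-\infty}^{x'}$, which defines the hierarchy in \cite{HFZ}, makes sense. The homogeneous coefficients $\hat f_l$ of \cite{HFZ} are those of $\varphi^2$, since both satisfy (\ref{lenard}) and vanish on the half-line for $l\geq1$. So $\mathrm{HS}_r(u)=0$ with constants $c_0=1,c_1,\dots,c_{r+1}$ is (\ref{HSr}) with $f=\varphi^2$ and $q_k=c_{r+1-k}$.

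\begin{lem}\label{left}
A function $u\in\mathcal V$ satisfies $\mathrm{HS}_r(u)=0$ if and only if $f=\varphi^2$ satisfies $(\ref{ivp})$.
\end{lem}
\pf Integrating (\ref{HSr}) twice from $-\infty$ gives (\ref{ut}). On the half-line, $L$ is constant and $W$ is a scalar multiple of $L$, so $N=0$ there. By (\ref{Dp}), $N=0$ everywhere. The converse was shown in Section 2. \eop

For $\xi$ in the half-line where $u^{(0)}=0$, we have $J_\xi=\R$, $X=\xi-q_0t$, $U=0$ and $\tilde b=(1,0)^T$. So if the sections of $\Omega'$ are left half-lines, the solution (\ref{sol}) has $f=\varphi^2$ at every time and solves $\mathrm{HS}_r(u)=0$ in the sense just described.

\begin{rem}\rm
Let $u^{(0)}$ vanish on a left half-line, and define $\Gamma_{jk}$ for all $j,k$ as in (\ref{gram}). For $q=z$ we recover the solution $U=u^{(0)}+t\Gamma_{11}$, $X=\xi+2tu^{(0)}+t^2\Gamma_{11}$ of (\ref{HS}) found in \cite{HS}. For $q=z^2$, the solution of $\mathrm{HS}_1(u)=0$ is
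\[
U=\frac{u^{(0)}+t\Gamma_{12}}{1+t\Gamma_{11}},\qquad
X=\xi-2t\varphi_2+t^2\Gamma_{22}-\frac{t\,(u^{(0)}+t\Gamma_{12})^2}{1+t\Gamma_{11}},
\]
where $\varphi_1=-u^{(0)}$ and $\varphi_2=\mathcal G(u^{(0)}m^{(0)})$.
\end{rem}

\begin{thm}\label{life}
Let $u^{(0)}$ vanish on a left half-line, and let $m^{(0)}\not\equiv0$ have compact support with right endpoint $\xi_1$. Consider the solutions $u\in\mathcal V$ of $\mathrm{HS}_r(u)=0$ with this initial value for which $\mathrm{supp}\,m(\cdot,t)$ is bounded locally uniformly in $t$. There is a unique maximal one, and its time interval is $J=\bigcap_{\xi\le\xi_1}J_\xi$. If $r\ge2$, then $J$ is bounded, whatever the constants $c_l$.
\end{thm}
\pf Only a compact range of $\xi$ restricts $J$, so $J$ is open. On a compact subinterval of $J$, Theorem \ref{main} gives a solution for $\xi<\xi_1+\epsilon$ with some $\epsilon>0$. It has $m=0$ for $x>X(\xi_1,t)$. We extend it as an affine function of $x$, and (\ref{HSr}) holds trivially there.

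Conversely, take a solution of the stated kind on a compact time interval. Since $Dm=2w_xm$, a characteristic through a point with $m\neq0$ stays in the support of $m$, and so exists on the whole interval. The characteristic from $\xi_1$ is a limit of such curves and is therefore bounded. Those from $\xi<\xi_1$ are trapped between it and the straight characteristics on the far left. By Theorem \ref{main}(ii), the time interval lies in $J$, and $u$ is determined for $x\le X(\xi_1,t)$. To the right of this curve $m=0$.

The functions $\varphi_1',\dots,\varphi_r'$ are linearly independent on any interval where $m^{(0)}\ne0$. Indeed, differentiating a relation $\sum_{j=1}^k\alpha_j\varphi_j'=0$ with $\alpha_k\ne0$ gives $\sum_{j=1}^k\alpha_j\varphi_{j-1}=0$. This is impossible for $k=1$, and for $k>1$ its derivative is a shorter relation. So $\Gamma(\xi_1)$ is positive definite, and $\Gamma H$ is similar to $\Gamma^{1/2}H\Gamma^{1/2}$.

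The symmetric matrix $H$ has ones on the antidiagonal and zeros below it. It is invertible for all values of its other entries, so it has the same signature as when these vanish. Hence $\tau_r(\xi_1,\cdot)$ has $\lfloor r/2\rfloor$ positive and $\lceil r/2\rceil$ negative roots. For $r\ge2$ both signs occur. \eop

\begin{thm}\label{convex}
Let $q=z^{r+1}$, and let $u^{(0)}\in C^\infty(\R)$ be convex and vanish on a left half-line.

$(\mathrm i)$ The equation $\mathrm{HS}_r(u)=0$ has a unique solution $u\in\mathcal V$ with this initial value on the whole half-plane $(-1)^rt\ge0$. It is given by $(\ref{explicit})$.

$(\mathrm{ii})$ Suppose also that $m^{(0)}\not\equiv0$ has compact support. Then the polynomial
\begin{equation}\label{break}
\det\Big(\delta_{j+k,r}+t\int_\R m^{(0)}\varphi_j\varphi_k\,dx\Big)_{j,k=0}^r
\end{equation}
has a root with $(-1)^rt<0$. Let $t_*$ be the one closest to $0$. The solution of Theorem $\ref{life}$ exists between $0$ and $t_*$, and no solution in $\mathcal V$ reaches the time $t_*$.
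\end{thm}
\pf Let $\xi_*(t)=\sup\{\xi:t\in J_{\xi'}\mbox{ for all }\xi'\le\xi\}$, and apply Theorem \ref{main} to the open set $\Omega'=\{\xi<\xi_*(t)\}$. By (\ref{der}) the solution has $m\ge0$. At each time, the recursion $\varphi_{j+1}''=-m\varphi_j$ shows that $(-1)^j\varphi_j$ is nonnegative and nondecreasing in $x$. The same is then true of $(-1)^{r+1}w$, because $w=\sum_j\varphi_j\varphi_{r+1-j}$. Now use $X_t=-w$ and (\ref{nu}). For $(-1)^rt\ge0$, characteristics move to the right as $|t|$ grows, and $\nu_1\ge1$. For $(-1)^rt\le0$, they move to the left, and $\nu_1\le1$.

(i) Fix $t$ with $(-1)^rt>0$. We claim that $X(\xi,t)\to\infty$ as $\xi\uparrow\xi_*=\xi_*(t)$. If $\xi_*=\infty$, this follows from $X_\xi\ge1$. Suppose that $\xi_*<\infty$ and that $X(\cdot,t)$ is bounded above. Then $X(\xi,t')$ is bounded above for $\xi<\xi_*$ and $t'$ between $0$ and $t$. At these points $0\le m\le\max_{\xi\le\xi_*}m^{(0)}$, and $u$ vanishes on a fixed half-line. So $v$ is bounded, and by Gronwall's inequality $L$ is bounded locally uniformly in $\lambda$. By (\ref{KZ}), $K$ and $Z$ are bounded locally uniformly in $z$ and $\lambda$, respectively. Montel's theorem gives a factorization at each $(\xi_*,t')$, and $\nu_1\ge1$ there by continuity. Thus $t\in J_{\xi_*}$. Since $\Omega$ is open, this contradicts the definition of $\xi_*$.

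So the image of $\Omega'$ contains the half-plane. For any other solution in $\mathcal V$, the characteristic from $\xi<\xi_*(t)$ equals $X(\xi,\cdot)$ as long as it exists. It therefore exists up to time $t$, and Theorem \ref{main}(ii) gives uniqueness.

(ii) For $t\in J$ with $(-1)^rt\le0$ and $\xi\le\xi_1$, we have $0<\sigma_r\le\tau_r$. Hence $J$ ends in this direction at the first zero of $\sigma_r(\xi,\cdot)$ over all $\xi\le\xi_1$. Integration by parts gives $B_{jk}=\int_{-\infty}^\xi m^{(0)}\varphi_j\varphi_k\,dx$. So, up to sign, $\sigma_r$ is the determinant of the symmetric matrix $(\delta_{j+k,r}+tB_{jk})_{j,k=0}^r$. Its eigenvalues move monotonically, in the same direction, as $|t|$ or $\xi$ increases. The first zero is therefore attained at $\xi_1$, where the determinant is (\ref{break}).

Such a zero exists. The matrix $(\delta_{j+k,r})$ has the eigenvalue $(-1)^r$, while $(B_{jk}(\xi_1))_{j,k=0}^r$ is positive definite by the linear independence shown above.

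Finally, the characteristic from $\xi_1$ moves to the left and cannot enter the half-line where $u=0$. If a solution in $\mathcal V$ reached $t_*$, so would this characteristic. This contradicts $t_*\notin J_{\xi_1}$. \eop

Theorems \ref{life} and \ref{convex}(i) are consistent. For $r\ge2$, part of the support of $m$ leaves through $x=+\infty$ in finite time, while $u$ stays smooth on $\R$.

\section{Time-dependent algebro-geometric solutions}
In this section we compute the factorization for polynomial $f$. The functions $u$, $f$ and $q$ may be complex, since Lemmas \ref{matrix}, \ref{lax} and \ref{aks} do not use reality.

\begin{hyp}\label{ag}
The series $f$ is a polynomial of degree at most $n+1$ in $\lambda$, and $R(z)=z^{2n+2}\Delta(1/z)$ has degree $2n+2$ and simple zeros.
\end{hyp}

By (\ref{comp}), $L$ has degree at most $n+1$ and $L_{n+1}=f_{n+1}A$. By (\ref{Delta}), $R(0)=0$ and $R'(0)=-mf_{n+1}^2$, so $f_{n+1}\ne0$. Thus
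\[
R(z)=a^2\prod_{k=0}^{2n+1}(z-E_k),\quad E_0=0,\quad a\ne0,\qquad
f=\prod_{j=0}^n(1-\mu_j\lambda),\quad\mu_j\ne0 .
\]
By (\ref{DL}), $R$ does not depend on $t$. Let $\mathcal K_n$ be the compact curve $y^2=R(z)$ of genus $n$, with sheet exchange $*$ and $P_0=(0,0)$. Put $\rho=\lambda^{n+1}y$, so that $\rho^2=\Delta$. Let $P_\pm$ be the points with $\lambda=0$ and $\rho=\pm a$.

Fix a canonical homology basis. Let $\ul\omega$ be the vector of holomorphic differentials with unit $a$-periods, $\ul A$ the Abel map, $\ul\Xi$ the vector of Riemann constants, and $\theta$ the Riemann theta function, with $\theta=1$ if $n=0$. We use Riemann's theorem \cite[Appendix A]{GH}: if $\mathcal D'$ is a nonspecial positive divisor of degree $n$, then $\theta(\ul A(P)-\ul A(\mathcal D')-\ul\Xi)$ has zero divisor $\mathcal D'$.

Let $\mathcal M_\C$ be the set of traceless polynomial matrices $L$ of degree $n+1$ with $L_0$ as in (\ref{Lx}), $-\det L=\Delta$ and $f_{n+1}\ne0$. For $L\in\mathcal M_\C$, the eigenvector with eigenvalue $\rho$ is $(1,\chi)^T$, where
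\[
\chi=\frac{\rho+g}{f}=\frac{h}{\rho-g},\qquad\chi(P_\pm)=\pm a .
\]
The pole divisor of $\chi$ is $\mathcal D=\hat\mu_0+\dots+\hat\mu_n$, where $\hat\mu_j$ is the point with $z=\mu_j$ and $\rho=g$. It avoids $P_0$ and $P_\pm$, and it contains no divisor $P+P^*$. Conversely, a positive divisor of degree $n+1$ with these properties determines $f$, then $zg$ by Hermite interpolation of $z\rho$, and then $h=(\Delta-g^2)/f$. This is Jacobi's construction \cite[Chapter IIIa]{Mu}. It identifies $\mathcal M_\C$ with an open subset of $\mathrm{Sym}^{n+1}(\mathcal K_n)$.

\begin{lem}\label{nonspecial}
Let $L\in\mathcal M_\C$ and $\ul e=\ul A(P_+)+\ul A(P_-)-\ul A(\mathcal D)-\ul\Xi$.

$(\mathrm i)$ A meromorphic function with poles bounded by $\mathcal D$ that vanishes at $P_+$ and $P_-$ is zero.

$(\mathrm{ii})$ We have $\theta(\ul e)\ne0$. The multivalued function
\[
\mathcal E_\pm(P)=\frac{a\pm\chi(P)}{2a}\,\frac{\theta(\ul e)}{\theta(\ul e+\int_{P_\pm}^P\ul\omega)}
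\]
has divisor $P_\mp-\mathcal D$, and $\mathcal E_\pm(P_\pm)=1$.
\end{lem}
\pf A holomorphic differential has the form $k(z)dz/y$ with $\deg k\le n-1$. If it vanishes on $\mathcal D$, then $k$ is divisible by $\prod_j(z-\mu_j)$, so $k=0$. By the Riemann-Roch theorem, the functions with poles bounded by $\mathcal D$ are spanned by $1$ and $\chi$. Since $\chi(P_+)\ne\chi(P_-)$, (i) follows.

The divisor of $a\pm\chi$ is $P_\mp+\mathcal D_\pm-\mathcal D$, where $\mathcal D_\pm$ is positive of degree $n$ and does not contain $P_\pm$. It is nonspecial, because it is equivalent to $\mathcal D-P_\mp$, whose space of functions is one-dimensional. By the theorems of Abel and Riemann, $\theta(\ul e+\int_{P_\pm}^P\ul\omega)$ has zero divisor $\mathcal D_\pm$. This proves (ii). \eop

For a polynomial $Q(z)$, let $\omega_Q$ be the differential of the second kind with zero $a$-periods that is holomorphic off $P_\pm$ and has the principal parts of $d(\lambda Q\rho)$ at $P_\pm$. Fix a simple path from $P_-$ to $P_+$. Near it, let $\Theta_\pm$ be the primitive of $\omega_Q$ such that $\Theta_\pm-\lambda Q\rho$ vanishes at $P_\pm$. Both $\omega_Q$ and $\ul\omega$ are odd under $*$. We may therefore define $\beta$, $\ul U$, $\gamma$, $\ul V$ and $\ul\delta$ by
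\[
\Theta_\pm-\lambda Q\rho=\pm\beta\lambda+O(\lambda^2),\qquad
\ul\omega=(\pm\ul U+O(\lambda))\,d\lambda\qquad\mbox{at }P_\pm,
\]
\[
\gamma=\Theta_--\Theta_+,\qquad V_j=\frac1{2\pi i}\int_{b_j}\omega_Q,\qquad
\ul\delta=\int_{P_-}^{P_+}\ul\omega .
\]
The phases $\beta$, $\gamma$ and $\ul V$ are linear in $Q$.

\begin{thm}\label{theta}
Let $f$ solve $(\ref{ivp})$ on a connected open set $\mathcal O\ni(x_0,0)$, and assume Hypothesis $\ref{ag}$. Form $\ul e$ and $\mathcal E_\pm$ from $L(x_0,0)$, and put $k_\pm=\lim_{P\to P_\pm}z\,\mathcal E_\mp(P)\neq0$, with the limits taken along the fixed path. Define
\[
\Lambda_\pm(Q)=k_\pm\,e^{\pm\gamma}\,\frac{\theta(\ul e+\ul V\pm\ul\delta)}{\theta(\ul e+\ul V)}
\pm\Big(\beta+\ul U\cdot\nabla\ln\theta(\ul e+\ul V)\Big).
\]
The form $ds=(dx+w\,dt)/f_{n+1}$ is closed. Let $s$ be its integral along a path in $\mathcal O$ from $(x_0,0)$ to $(x,t)$, and put $Q=tq(z)-sz^{n+1}$. Then $\theta(\ul e+\ul V)\ne0$ and
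\begin{equation}\label{thetaxu}
\begin{split}
u(x,t)&=u(x_0,0)-\tfrac12\big[(\Lambda_++\Lambda_-)(Q)-(\Lambda_++\Lambda_-)(0)\big],\\
x&=x_0+\tfrac1{2a}\big[(\Lambda_+-\Lambda_-)(Q)-(\Lambda_+-\Lambda_-)(0)\big].
\end{split}
\end{equation}
Thus $u$ and $x$ are explicit functions of $(s,t)$, and all phases are linear in $s$ and $t$.
\end{thm}
\pf The coefficient of $\lambda^{n+1}$ in (\ref{ivp}) gives $(1/f_{n+1})_t=(w/f_{n+1})_x$, so $ds$ is closed. Since $\lambda f_{n+1}A=(z^nL)_{>0}$, equations (\ref{Lx}) and (\ref{DL}) give
\[
dL=[W,L]\,dt+[(z^nL)_{>0},L]\,ds=[(\lambda\,dQ\,L)_{\le0},L].
\]
Apply Lemma \ref{aks} along the path, with $L^{(0)}=L(x_0,0)$. We find $dS_{12}=f_{n+1}ds-w\,dt=dx$. Together with (\ref{f1}), this gives
\[
S_{12}=x-x_0,\qquad S_{11}=u(x_0,0)-u(x,t).
\]

Let $\chi,\mathcal D$ belong to $L(x_0,0)$, and let $\tilde\chi,\widetilde{\mathcal D}$ belong to $L(x,t)$. The vector
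\[
K\,(1,\chi)^T=e^{\lambda Q\rho}Z\,(1,\chi)^T
\]
is an eigenvector of $L(x,t)$, so it equals $\psi\,(1,\tilde\chi)^T$ for a scalar function $\psi$. Off $P_\pm$ the matrix $K$ is holomorphic and invertible, so $\psi$ has divisor $\widetilde{\mathcal D}-\mathcal D$ there. At $P_\pm$,
\begin{equation}\label{psiexp}
\psi\,e^{-\lambda Q\rho}=1+\lambda(S_{11}\pm aS_{12})+O(\lambda^2).
\end{equation}
The differential $d\ln\psi-\omega_Q$ has simple poles with residue divisor $\widetilde{\mathcal D}-\mathcal D$. The bilinear relations then give $\ul A(\widetilde{\mathcal D})=\ul A(\mathcal D)-\ul V$ modulo periods. So $\theta(\ul e+\ul V)\ne0$, by Lemma \ref{nonspecial}(ii) for $L(x,t)$.

The functions
\[
\psi_\pm(P)=\mathcal E_\pm(P)\,\frac{\theta(\ul e+\ul V+\int_{P_\pm}^P\ul\omega)}{\theta(\ul e+\ul V)}\,e^{\Theta_\pm(P)}
\]
are single-valued and have poles bounded by $\mathcal D$. The product $\psi_\pm e^{-\lambda Q\rho}$ equals $1$ at $P_\pm$ and $0$ at $P_\mp$. Hence $(\psi_++\psi_-)/\psi-1$ is meromorphic, has poles bounded by $\widetilde{\mathcal D}$, and vanishes at $P_+$ and $P_-$. By Lemma \ref{nonspecial}(i), $\psi=\psi_++\psi_-$.

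The coefficient of $\lambda$ in $(\psi_++\psi_-)e^{-\lambda Q\rho}$ at $P_\pm$ is $\Lambda_\pm(Q)+\partial_\lambda\mathcal E_\pm(P_\pm)$. The last term does not depend on $Q$, and $S=0$ for $Q=0$. Comparison with (\ref{psiexp}) gives $S_{11}\pm aS_{12}=\Lambda_\pm(Q)-\Lambda_\pm(0)$, which is (\ref{thetaxu}). \eop

\begin{rem}\rm
Formula (\ref{thetaxu}) is not a rearrangement of \cite[(6.20)]{HFZ}. For $n=0$ the latter gives a constant $u$, which is incompatible with $mf_1^2=-R'(0)\ne0$. In that case (\ref{thetaxu}) gives $u=\mathrm{const}-\frac12(k_+e^{\gamma}+k_-e^{-\gamma})$.
\end{rem}

\section{Global real-valued algebro-geometric solutions}
In the final section we decide which real algebro-geometric data generate global solutions. We call the connected components of $\{z\in\R:R(z)\ge0\}$ \emph{gaps}. One of them contains $E_0=0$.

\begin{thm}\label{global}
Let $f^{(0)}$ be a real Lenard series near $x_0$ that satisfies Hypothesis $\ref{ag}$. The following are equivalent.

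$(\mathrm a)$ For every real polynomial $q$, the equation in $(\ref{ivp})$ has a smooth real solution on all of $\R^2$, polynomial of degree $n+1$ in $\lambda$, that equals $f^{(0)}$ for $t=0$ and $x$ near $x_0$.

$(\mathrm b)$ We have $a^2>0$, all $E_k$ are real, and each of the $n+1$ gaps not containing $0$ contains exactly one $\mu_j(x_0)$.
\end{thm}
\pf Let $\mathcal M$ be the set of real matrices in $\mathcal M_\C$. It corresponds to the divisors invariant under $(z,y)\mapsto(\bar z,\bar y)$, and is a real manifold of dimension $n+1$. On $\mathcal M_\C$ put $A=L_{n+1}/f_{n+1}$. Since $R(0)=0$, this matrix has the form $pp^\sharp$ with $v=g_{n+1}/f_{n+1}$. Define
\[
\mathcal X_q(L)=[(\lambda qL)_{\le0}+\lambda wA,\,L].
\]
This is a polynomial of degree at most $n+1$ that vanishes at $\lambda=0$, because $[A,L_{n+1}]=0$ and $[(\lambda qL)_{\le0},L]=-[(\lambda qL)_{>0},L]$. So $\mathcal X_q$ is a vector field on $\mathcal M_\C$, tangent to $\mathcal M$. By Lemmas \ref{matrix} and \ref{lax}, the solutions in (a) are the solutions in $\mathcal M$ of
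\begin{equation}\label{flows}
L_x=\mathcal X_1(L),\qquad L_t=\mathcal X_q(L),\qquad L(x_0,0)=L^{(0)}(x_0),
\end{equation}
with $u=(c-f_1)/2$.

At a zero of $f$, the $(1,2)$ entry of $\mathcal X_q$ is $2\lambda Fg$. Where the $\mu_j$ are distinct, we thus obtain the Dubrovin equations
\begin{equation}\label{dub}
\mathcal X_q\mu_j=-\frac{2F(\mu_j)\,y(\hat\mu_j)}{\mu_j\prod_{l\ne j}(\mu_j-\mu_l)},\qquad
F(\mu_j)=\Big(q\prod_{l\ne j}(1-\mu_l\lambda)\Big)_0,
\end{equation}
where $F$ is regarded as a polynomial in $z$. The forms
\[
\alpha_k=-\sum_{j=0}^n\frac{\mu_j^{k+1}\,d\mu_j}{2y(\hat\mu_j)},\qquad k=0,\dots,n,
\]
are closed and holomorphic on $\mathrm{Sym}^{n+1}(\mathcal K_n\setminus\{P_\pm\})$, and real on $\mathcal M$. By (\ref{dub}), $\alpha_k(\mathcal X_q)$ is the sum of the finite residues of $z^kF/(z^{n+1}f)$. Since $F/f=q+O(z^{-1})$ at $z=\infty$,
\[
\alpha_k(\mathcal X_q)=q_{n-k},
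\]
first on a dense subset of $\mathcal M_\C$ and then everywhere. So the $\alpha_k$ form a closed coframe on $\mathcal M$. The fields $\mathcal X_q$ commute, and their integral curves are exactly the geodesics of the flat metric $\sum_k\alpha_k^2$.

Assume (a). Then all geodesics through $L^{(0)}(x_0)$ are defined for all time. By the Hopf-Rinow theorem, the component of $\mathcal M$ containing this point is complete.

Consider a deformation of its divisor $\mathcal D$ through real divisors, obtained by moving the points along smooth compact paths in $\mathcal K_n\setminus\{P_\pm\}$. It has finite length, because the differentials $z^{k+1}dz/y$ are holomorphic there. By completeness it cannot leave $\mathcal M$. That is, it cannot reach a divisor containing $P_0$ or some $P+P^*$. This excludes three configurations.
\begin{itemize}
\item If $\mathcal D$ contains a nonreal point, we can move it to $P_0$ and move its conjugate along the conjugate path.
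\item If a real point lies over the gap containing $0$, we can move it to $P_0$ through real points.
\item If two real points, possibly equal, lie over the same gap, we can move both to a branch point $P=P^*$ at an end of that gap.
\end{itemize}
So the $\mu_j$ lie in $n+1$ different gaps, none of which contains $0$. There are thus at least $n+2$ gaps. As $\deg R=2n+2$, this forces $a^2>0$ and all $E_k$ real, and the number of gaps is then exactly $n+2$. This is (b).

Assume (b). The matrices satisfying (b) form an open and closed subset of $\mathcal M$, since simple real zeros of $f$ stay real and $R(\mu_j)=y(\hat\mu_j)^2\ge0$. The part of this subset where $\max_j|\mu_j|\le\mathrm{const}$ is compact. Write $\langle\mu\rangle=1+|\mu|$. The gaps in question are at positive distance from $0$ and from each other, and unbounded gaps extend in opposite directions. Hence, with a constant $C$ depending only on $R$ and $q$,
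\[
\Big|\frac{y(\hat\mu_j)}{\mu_j}\Big|\le C\langle\mu_j\rangle^n,\qquad
|F(\mu_j)|\le C\prod_{l\ne j}\langle\mu_l\rangle,\qquad
\max(\langle\mu_j\rangle,\langle\mu_l\rangle)\le C|\mu_j-\mu_l|
\]
for $l\neq j$. Inserting these bounds into (\ref{dub}), we obtain
\[
|\mathcal X_q\mu_j|\le C'\prod_{l\ne j}\min(\langle\mu_j\rangle,\langle\mu_l\rangle)\le C''\langle\mu_j\rangle .
\]
The last step holds because at most two gaps are unbounded, so at most one factor is unbounded. By Gronwall's inequality every $\mathcal X_q$ is complete on this subset. Since $\mathcal X_1$ and $\mathcal X_q$ commute, (\ref{flows}) has a solution on $\R^2$. \eop

\begin{rem}\rm
In (b), $E_0=0$ may be any of the $2n+2$ branch points, not only an extreme one. Since $mf_{n+1}^2=-R'(0)$, the global solutions are strictly convex or strictly concave in $x$, in agreement with Remark \ref{bounded}. The criterion concerns nonsingular curves and all flows together. For a singular curve or a single flow, Theorem \ref{main} gives the lifespan of each characteristic.
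\end{rem}

\end{document}
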